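\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On powers in arithmetic progressions]{On the number of powers in arithmetic progressions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
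Let $K$ be a number field of degree $d$ and let $k\ge2$. We show that $N$ consecutive terms of a non-constant arithmetic progression in $K$ include at most $c_k\,d\,N^{2/3}\log N$ perfect $k$-th powers, where $c_k$ is effectively computable and depends only on $k$. This establishes the power saving predicted by Xarles, with an exponent that does not depend on the degree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a number field and let $a,q\in K$ with $q\ne0$. For integers $k\ge2$ and $N\ge3$, one may ask how many of the numbers
\[
a+q,\quad a+2q,\quad\ldots,\quad a+Nq
\]
can be $k$-th powers in $K$. We write $Q_k(d,N)$ for the maximum, taken over all $a$ and $q$ and all fields $K$ of degree at most $d$.

For squares over $\Q$, Rudin \cite{Rud} conjectured that the answer is $O(N^{1/2})$. Szemer\'edi \cite{Sze} obtained $o(N)$ from the fact that four distinct rational squares are never in progression. A power saving was found by Bombieri, Granville and Pintz \cite{BGP}, who proved the bound $N^{2/3}(\log N)^{O(1)}$. Bombieri and Zannier \cite{BZ} lowered the exponent to $3/5$. In these works, a few squares in prescribed positions define a rational point on a curve that depends only on the positions. Descent bounds the Mordell--Weil rank of its Jacobian, and this limits the number of times that one pattern of positions can occur. Other approaches reach the exponent $1/2$ under additional hypotheses: Bourgain and Demeter \cite{BD} assume that $q$ has few divisors, and Kravatskiy \cite{Kra} assumes the $abc$ conjecture.

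When only the degree of $K$ is fixed, descent over $K$ no longer helps, since it involves the class group of $K$. Xarles \cite{Xar} used instead Frey's theorem \cite{Fre} on points of small degree on curves of large gonality. He proved that the length of a non-constant progression consisting entirely of $k$-th powers is bounded, ineffectively, in terms of $d$ and $k$. See \cite{BS,GJ} for explicit results in small degrees. As Granville observed, Szemer\'edi's theorem then gives
\[
Q_k(d,N)=o_{d,k}(N).
\]
Xarles \cite[\S5]{Xar} predicted that this could be improved to $O_{d,k}(N^{1-c})$ for some $c>0$ depending on $d$ and $k$. He asked further whether one may always take $1-c=1/k$.

In this article we prove the prediction, with $c$ independent of $d$ and $k$ and with a constant that is linear in $d$.

\begin{theo*}[Theorem~\ref{thm:main}]
For every $k\ge2$ there is an effectively computable constant $c_k$ such that, for all $d\ge1$ and $N\ge3$,
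\[
Q_k(d,N)\le c_k\,d\,N^{2/3}\log N.
\]
If $k$ is not a power of $2$, we also have $Q_k(d,N)\le c_k\,(d\log N)^{6/5}N^{3/5}$.
\end{theo*}

Thus the exponent of \cite{BGP} holds over all number fields, independently of the discriminant of $K$ and of the heights of $a$ and $q$. The saving remains a power of $N$ when the degree grows as fast as $N^{1/3-\epsilon}$. We do not reach the exponent $1/k$, and for squares over $\Q$ the bound of \cite{BZ} is better than ours. At the end of the article we deduce a bound for the number of reducible polynomials $f(X^k+t)$ which does not involve the coefficients of $f$ (Corollary~\ref{cor:hilbert}).

We keep the general plan of \cite{BGP,BZ}. To remove the field $K$, we replace each point by the sum of its conjugates, as in Kamienny's work on torsion \cite{Kam}. These sums lie in Mordell--Weil groups of rank $O(\log N)$. As in the method of Dem'janenko and Manin \cite{Man}, we want to show that too many of them are independent. However, they could vanish or coincide, and Mumford's gap principle \cite{Mum} does not prevent this, since the genus is small compared with $d$.

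We overcome this by moving one branch point of the curve. The N\'eron--Tate pairing between two of our points is, up to a small error, the integral of a product of functions, one for each branch point (Proposition~\ref{prop:integral}). The same formula on curves of genus zero, where the pairing vanishes, shows that these functions are almost orthogonal. Bessel's inequality then implies that the pairing is small for most positions of the moving branch point. The functions record roots of unity attached to the places of a number field. Sign patterns at prime divisors are used in a related way by Cilleruelo and C\'ordoba \cite{CC}; compare also the cut argument of \cite{Kra}.

\section{Cyclic covers and N\'eron functions}

This section introduces the curves that we use and collects standard facts about their Jacobians.

\subsection{Heights}
We fix a prime $\ell$ and put $F=\Q(\mu_\ell)\subset\Qbar$. We also fix an integer $N\ge3$ and write $[N]=\{1,\ldots,N\}$. Unless stated otherwise, all constants, implied or named, are effectively computable and depend only on $\ell$.

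If $v$ is a place of a number field $E$, we let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\Q$. We put $n_v=[E_v:\Q_v]/[E:\Q]$ and let $\CC_v$ be the completion of an algebraic closure of $E_v$. The height of $u\in E$ is $h(u)=\sum_vn_v\log^+|u|_v$.

\subsection{Cyclic covers of the line}
We set $w=4$ if $\ell=2$, and $w=3$ if $\ell$ is odd. To a tuple $\bb=(b_i)$ of distinct elements of $[N]$, of length $2$ or $w$, we attach the exponents
\[
(m_i)=(1,-1),\qquad (1,1,-2)\qquad\text{or}\qquad(1,1,-1,-1),
\]
according as the length is $2$, $3$ or $4$. In every case $m_1=1$, the $m_i$ are prime to $\ell$, and their sum is zero. Let $C_\bb$ be the smooth projective curve over $F$ with equation
\[
Y^\ell=\prod_i(X-b_i)^{m_i},
\]
and let $J_\bb$ be its Jacobian. The group $\mu_\ell$ acts on $C_\bb$ by multiplying $Y$. The map $X$ is totally ramified above the $b_i$ and unramified elsewhere. Hence the genus is $0$ if $\bb$ has length $2$, and it is $g=(\ell-1)(w-2)/2\ge1$ if $\bb$ has length $w$.

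\begin{lemm}\label{lem:rank}
We have $\rank J_\bb(F)\ll\log N$.
\end{lemm}
\begin{proof}
We may assume that $\bb$ has length $w$. The ring $\Z[\mu_\ell]$ acts on $J_\bb$. If $\zeta$ generates $\mu_\ell$, then $\lambda=1-\zeta$ is an isogeny of degree $\ell^{2g/(\ell-1)}=\ell^{w-2}$, which is $4$ if $\ell=2$ and $\ell$ otherwise. Let $W_i\in C_\bb(F)$ be the point above $b_i$. The $w$ classes $W_i-W_1$ are killed by $\lambda$, and they are distinct because $g\ge1$. They therefore generate the kernel of $\lambda$, which is thus the trivial Galois module $(\Z/\ell\Z)^{w-2}$.

Let $S$ be the set of places of $F$ which are archimedean or divide $\ell\prod_{i<j}(b_i-b_j)$. Then $|S|\ll\log N$, and $J_\bb$ has good reduction outside $S$. The Kummer map embeds $J_\bb(F)/\lambda J_\bb(F)$ into the group of homomorphisms $\mathrm{Gal}(\Qbar/F)\to(\Z/\ell\Z)^{w-2}$ unramified outside $S$. This group has dimension $O(|S|)$ over $\FF_\ell$, and the lemma follows.
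\end{proof}

\subsection{The N\'eron--Tate pairing}
Let $C$ be a smooth projective curve over a number field $E$. Let $D'=\sum c_Q\,Q$ be a divisor of degree zero, supported on $C(E)$, with complex coefficients. For a place $v$, we denote by $C_v^{\mathrm{an}}$ the Riemann surface or the Berkovich curve attached to $C$ over $\CC_v$. There is a function $G_v$ on $C_v^{\mathrm{an}}$, harmonic outside the support of $D'$, such that $G_v+c_Q\log|\tau|_v$ is harmonic near $Q$ for a local parameter $\tau$ at $Q$. It is unique up to an additive constant, and we call it a N\'eron function of $D'$.

If $D$ is a divisor of degree zero supported on $C(E)$ and disjoint from $D'$, N\'eron's formula reads
\begin{equation}\label{eq:neron}
\langle D,D'\rangle=-\sum_vn_v\,G_v(D).
\end{equation}
Here $\langle\ ,\ \rangle$ is the N\'eron--Tate pairing of the Jacobian $J$, which is positive definite on $J(\Qbar)\otimes\R$ and is extended $\CC$-bilinearly. We refer to \cite{Gro} for \eqref{eq:neron}, and to \cite{Thu} for harmonic functions and the maximum principle on Berkovich curves.

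For $P\in C_\bb(\Qbar)$, let $[P]\in J_\bb(\Qbar)\otimes\R$ be the class of $P-\frac1\ell\sum_{\zeta\in\mu_\ell}\zeta P$. We put $\kappa=2g/\ell$.

\begin{lemm}\label{lem:norm}
If $\bb$ has length $w$, then $\langle[P],[P]\rangle=\kappa\,h(X(P))+O(\log N)$ for all $P\in C_\bb(\Qbar)$.
\end{lemm}
\begin{proof}
The M\"obius transformation sending $b_1,b_2,b_3$ to $0,1,\infty$ changes heights by $O(\log N)$. If $\ell$ is odd, it identifies $C_\bb$ over $\Qbar$ with the fixed curve $Y^\ell=X(X-1)$. Let $W$ be the point at infinity of this curve. Then $[P]$ is the class of $P-W$, and $(2g-2)W$ is a canonical divisor. Mumford's formula \cite[\S9.4]{BG} gives $\langle P-W,P-W\rangle=2g\,h_W(P)+O(1)$, where we may take $h_W=\frac1\ell h\circ X$.

If $\ell=2$, a further scaling of $X$ leads to an elliptic curve $Y^2=X(X-\alpha)(X-\beta)$, with integers $\alpha,\beta=O(N^2)$. The assertion is then Silverman's bound for the difference between the naive and canonical heights \cite[Theorem~1.1]{Sil}.
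\end{proof}

\section{Variation of the pairing}\label{sec:pairing}

We now fix two abscissae and study the pairing between points above them as a function of $\bb$.

Let $u\ne u'$ be algebraic numbers outside $\{0,1,\ldots,N\}$. For each $b\in[N]$, we fix $y_b,y'_b\in\Qbar$ with $y_b^\ell=u-b$ and $(y'_b)^\ell=u'-b$. Every curve $C_\bb$ then carries the two points
\[
P_\bb=\Big(u,\prod_iy_{b_i}^{m_i}\Big),\qquad P'_\bb=\Big(u',\prod_i(y'_{b_i})^{m_i}\Big).
\]
Let $E$ be a number field containing $F$ and all the $y_b$ and $y_b'$. Let $\chi:\mu_\ell\to\CC^\times$ be a non-trivial character.

\subsection{Local roots of unity}
Let $v$ be a place of $E$. We choose a coordinate $z$ on the line, with a pole at $u'$, and a constant $\xi$, as follows:
\[
(z,\xi)=
\begin{cases}
\big(1/(X-u'),\ 1\big)&\text{if }|u'|_v\le1,\\
\big(X/(1-X/u'),\ u'/u\big)&\text{if }|u'|_v>1.
\end{cases}
\]
We write $z_b$ and $z_u$ for the values of $z$ at $b$ and $u$. In both cases, a direct calculation gives
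\begin{equation}\label{eq:coordinate}
1-\frac{z_b}{z_u}=\xi\,\frac{u-b}{u'-b},\qquad
\prod_i\Big(1-\frac{z_{b_i}}{z}\Big)^{m_i}=\prod_i\Big(\frac{X-b_i}{u'-b_i}\Big)^{m_i}.
\end{equation}
Define
\[
\rho(v)=\log^+|z_u|_v,\qquad
\rho_b(v)=\log^+\frac{|z_u|_v}{\max(1,|z_b|_v)},\qquad
\gamma_v=2\log^+|\ell|_v^{-1}.
\]
We have $0\le\rho_b(v)\le\rho(v)$. Since $1/z_u$ is either $u-u'$ or $1/u-1/u'$,
\begin{equation}\label{eq:mass}
\sum_vn_v\rho(v)\le2h(u)+2h(u')+2\log2.
\end{equation}

The binomial series $(1-T)^{1/\ell}$ converges for $\log|T|_v<-\gamma_v$. Fix an $\ell$-th root of $\xi$ in $\CC_v$. If $\rho_b(v)>\gamma_v$, then by \eqref{eq:coordinate} there is a unique $\epsilon_b(v)\in\mu_\ell$ such that
\begin{equation}\label{eq:epsilon}
\xi^{1/\ell}\,y_b/y'_b=\epsilon_b(v)\,(1-z_b/z_u)^{1/\ell}.
\end{equation}
Otherwise we set $\epsilon_b(v)=1$. Note that $\rho_b(v)$ and $\epsilon_b(v)$ are defined without reference to a tuple containing $b$.

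\subsection{A local estimate}
Fix $\bb$, of length $2$ or $w$. Let $G_v$ be the N\'eron function of the divisor $\sum_\zeta\chi(\zeta)\cdot(\zeta P'_\bb)$ on $C_\bb$ which satisfies
\[
G_v(\zeta Q)=\chi(\zeta)G_v(Q)\qquad(\zeta\in\mu_\ell).
\]
It is obtained from any N\'eron function by averaging. By \eqref{eq:neron},
\begin{equation}\label{eq:twisted}
\sum_\zeta\chi(\zeta)\langle[P_\bb],[\zeta P'_\bb]\rangle=-\sum_vn_vG_v(P_\bb).
\end{equation}
Let $T_v=2N$ if $v$ is archimedean and $T_v=1$ otherwise, and put
\[
\Delta_v=\log T_v+\gamma_v+\sum_{i<j}\log^+|b_i-b_j|_v^{-1}.
\]
Then $\sum_vn_v\Delta_v\ll\log N$.

\begin{lemm}\label{lem:local}
For every place $v$,
\[
G_v(P_\bb)=\chi\Big(\prod_i\epsilon_{b_i}(v)^{m_i}\Big)\cdot\min_i\rho_{b_i}(v)+O(\Delta_v).
\]
\end{lemm}
\begin{proof}
We write $z_i=z_{b_i}$ and $M=\max(1,\max_i|z_i|_v)$, so that $\min_i\rho_{b_i}(v)=\log^+(|z_u|_v/M)$.

We first find a branch point that is far from the others. We have $z_i=\alpha_i/\beta_i$, where $(\alpha_i,\beta_i)$ is $(1,b_i-u')$ or $(b_i,1-b_i/u')$ according to the choice of $z$. In both cases $|\alpha_i|_v,|\beta_i|_v\le T_v$ and $\alpha_i\beta_j-\alpha_j\beta_i=\pm(b_i-b_j)$. Choose $i$ with $|\beta_i|_v$ minimal. Then $M\le T_v/|\beta_i|_v$, and therefore
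\begin{equation}\label{eq:R}
R:=\min_{j\ne i}|z_j-z_i|_v=\min_{j\ne i}\frac{|b_i-b_j|_v}{|\beta_i\beta_j|_v}\ge\frac{M}{T_v^2}\,\min_{j\ne i}|b_i-b_j|_v.
\end{equation}

For $s>0$, let $m(s)$ be the maximum of $|G_v|$ on the part of the analytic curve where $|z-z_i|_v\le s$. If $\omega\in\CC$ has modulus one, the function $\mathrm{Re}(\omega G_v)-\log|z-z_i|_v$ is subharmonic where $|z-z_i|_v>s$, including at the points $\zeta P'_\bb$. The maximum principle gives
\begin{equation}\label{eq:growth}
m(s')\le m(s)+\log(s'/s)\qquad(s'\ge s).
\end{equation}

We claim that $m(R)\ll\Delta_v$. Suppose first that $v$ is archimedean. The inverse image of the disc $|z-z_i|_v<R$ is a disc with coordinate $(z-z_i)^{1/\ell}$. The function $G_v$ is harmonic on it, and vanishes at its centre because the centre is fixed by $\mu_\ell$. By the Schwarz lemma for harmonic functions,
\[
m(R/2)\le\tfrac4\pi\arctan(2^{-1/\ell})\cdot m(R).
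\]
The factor is less than $1$, so \eqref{eq:growth} gives $m(R)\ll1$.

Suppose now that $v$ is non-archimedean, and let $s<R$ lie in $|\CC_v^\times|_v$. Consider the boundary point of the closed disc $|z-z_i|_v\le s$. After scaling, the function $\prod_j(z-z_j)^{m_j}$ reduces there to the $m_i$-th power of a coordinate on the residue line, which is not an $\ell$-th power. Hence a single point of the curve lies above this boundary point. It is fixed by $\mu_\ell$, so $G_v$ vanishes there. The maximum principle gives $m(s)=0$, and \eqref{eq:growth} gives $m(R)=0$. This proves the claim.

On combining the claim with \eqref{eq:R} and \eqref{eq:growth}, we find that
\begin{equation}\label{eq:everywhere}
|G_v|\le\log^+(|z|_v/M)+O(\Delta_v)
\end{equation}
wherever $z$ is finite. This proves the lemma if $\min_j\rho_{b_j}(v)\le\gamma_v$.

In the remaining case, $u$ lies in the open disc $U$ around $u'$ defined by $\log(|z|_v/M)>\gamma_v$. By \eqref{eq:coordinate}, the inverse image of $U$ is the disjoint union of the discs
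\[
U_\zeta:\quad Y=\zeta\cdot Y(P'_\bb)\prod_j(1-z_j/z)^{m_j/\ell}\qquad(\zeta\in\mu_\ell),
\]
and $\zeta P'_\bb\in U_\zeta$. The function $G_v-\chi(\zeta)\log(|z|_v/M)$ is harmonic on the whole of $U_\zeta$. Its boundary values are $O(\Delta_v)$ by \eqref{eq:everywhere}, so it is $O(\Delta_v)$ throughout. Finally, since $\sum m_j=0$, the relation \eqref{eq:epsilon} shows that $P_\bb\in U_\zeta$ for $\zeta=\prod_j\epsilon_{b_j}(v)^{m_j}$.
\end{proof}

\subsection{Almost orthogonality}
Let $\Omega$ be the set of pairs $(v,s)$, where $v$ is a place of $E$ and $0\le s<\rho(v)$. We give it the measure $n_v\,ds$, whose total mass is bounded by \eqref{eq:mass}. For $b\in[N]$, define $\psi_b:\Omega\to\CC$ by
\[
\psi_b(v,s)=
\begin{cases}
\chi(\epsilon_b(v))&\text{if }s<\rho_b(v),\\
0&\text{otherwise.}
\end{cases}
\]
For $m<0$, we write $\psi_b^m$ for the complex conjugate of $\psi_b^{-m}$.

\begin{prop}\label{prop:integral}
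For every $\bb$ of length $2$ or $w$,
\[
\sum_\zeta\chi(\zeta)\langle[P_\bb],[\zeta P'_\bb]\rangle=-\int_\Omega\prod_i\psi_{b_i}^{m_i}+O(\log N).
\]
In particular, $\int_\Omega\psi_b\overline{\psi_{b'}}=O(\log N)$ whenever $b\ne b'$.
\end{prop}
\begin{proof}
The contribution of $v$ to the integral is $n_v$ times the main term in Lemma~\ref{lem:local}. The formula thus follows from \eqref{eq:twisted}. For $\bb=(b,b')$ the curve has genus zero, so the left-hand side vanishes.
\end{proof}

\begin{coro}\label{cor:bessel}
Let $H\ge\log N$ and suppose that $h(u),h(u')\le2H$. Fix distinct $b_2,\ldots,b_w\in[N]$, and let $B\subset[N]\setminus\{b_2,\ldots,b_w\}$. Writing $\bb=(b,b_2,\ldots,b_w)$, we have
\[
\sum_{b\in B}\langle[P_\bb],[P'_\bb]\rangle^2\ll H^2+|B|\,H\log N.
\]
\end{coro}
\begin{proof}
Put $\Psi=\prod_{i\ge2}\psi_{b_i}^{m_i}$. Bombieri's form of Bessel's inequality \cite{Bom} says that
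\[
\sum_{b\in B}\Big|\int_\Omega\psi_b\Psi\Big|^2\le\int_\Omega|\Psi|^2\cdot\max_{b\in B}\sum_{b'\in B}\Big|\int_\Omega\psi_b\overline{\psi_{b'}}\Big|.
\]
Since $\Omega$ has mass $O(H)$, the last assertion of Proposition~\ref{prop:integral} bounds the right-hand side by $O(H(H+|B|\log N))$. The first assertion then gives
\[
\sum_{b\in B}\Big|\sum_\zeta\chi(\zeta)\langle[P_\bb],[\zeta P'_\bb]\rangle\Big|^2\ll H^2+|B|\,H\log N.
\]
This holds for each non-trivial $\chi$. It also holds for the trivial character, because $\sum_\zeta[\zeta P'_\bb]=0$. We conclude by averaging over $\chi$.
\end{proof}

\section{Counting powers}

Let $x\in\Qbar$ and put
\[
e=[F(x):F],\qquad H=h(x),\qquad \vartheta=\frac{w}{w+2}.
\]
Thus $\vartheta=2/3$ if $\ell=2$, and $\vartheta=3/5$ otherwise. We first bound the size of a non-empty set $A\subset[N]\setminus\{x\}$ such that
\begin{equation}\label{eq:hyp}
\frac{x-t}{x-t'}\ \text{ is an $\ell$-th power in $F(x)$ for all }t,t'\in A.
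\end{equation}

\subsection{Bounding the number of powers using traces}
In this subsection we assume that
\begin{equation}\label{eq:large}
H\ge c_1(e\log N)^2,
\end{equation}
where $c_1$ is a sufficiently large constant. By \eqref{eq:hyp}, we may choose $\eta_t\in\Qbar$ for $t\in A$ such that $\eta_t^\ell=x-t$ and all ratios $\eta_t/\eta_{t'}$ lie in $F(x)$. By Lemma~\ref{lem:rank}, there is an integer $r$ with $1\le r\ll\log N$ which bounds the ranks of all the groups $J_\bb(F)$.

Let $L\le N$ be a positive integer. Let $\Phi$ be the set of maps $\vp(b)=t+sb$, where $t,s$ are integers with $-N<t\le N$ and $1\le s\le N/L$. For such a map, put
\[
u_\vp=\frac{x-t}{s},\qquad B_\vp=\{b\in[L]:\vp(b)\in A\}.
\]
We have $h(u_\vp)=H+O(\log N)$. In particular, by \eqref{eq:large}, the conjugates of $u_\vp$ have height at most $2H$ and lie outside $\{0,\ldots,N\}$. Below, $\sigma$ and $\sigma'$ run over the $e$ embeddings of $F(x)$ into $\Qbar$ over $F$.

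\begin{lemm}\label{lem:distinct}
If $\sigma(u_\vp)=\sigma'(u_{\vp'})$, then $\vp=\vp'$ and $\sigma=\sigma'$.
\end{lemm}
\begin{proof}
Write $\vp'(b)=t'+s'b$, and let $\Sigma\subset\CC$ be the set of conjugates of $x$ over $F$. The hypothesis implies that $(\Sigma-t)/s=(\Sigma-t')/s'$. If $e\ge2$, comparing diameters gives $s=s'$, and comparing barycentres gives $t=t'$. If $e=1$ and $\vp\ne\vp'$, then $s\ne s'$ and $x=(ts'-t's)/(s'-s)$, which contradicts \eqref{eq:large}. Thus $\vp=\vp'$, and then $\sigma(x)=\sigma'(x)$.
\end{proof}

Let $\bb$ be a $w$-tuple of distinct elements of $B_\vp$. Since $u_\vp-b=(x-\vp(b))/s$ and $\sum m_i=0$, we have a point and its trace
\[
P_{\vp,\bb}=\Big(u_\vp,\prod_i\eta_{\vp(b_i)}^{m_i}\Big)\in C_\bb(F(x)),\qquad
D_{\vp,\bb}=\sum_\sigma[\sigma P_{\vp,\bb}]\in J_\bb(F)\otimes\R.
\]
If the entries of $\bb$ lie in $B_\vp\cap B_{\vp'}$, we define $\theta_{\vp\vp'}(\bb)$ by
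\[
\frac{\langle D_{\vp,\bb},D_{\vp',\bb}\rangle}{\kappa eH}=
\begin{cases}
1+\theta_{\vp\vp}(\bb)&\text{if }\vp=\vp',\\
\theta_{\vp\vp'}(\bb)&\text{if }\vp\ne\vp'.
\end{cases}
\]

\begin{lemm}\label{lem:theta}
There is a constant $c_0\ge1$, independent of $c_1$, with the following property. Let $\vp,\vp'\in\Phi$, possibly equal. Let $b_2,\ldots,b_w$ be distinct elements of $B_\vp\cap B_{\vp'}$, and let $B$ be a subset of $B_\vp\cap B_{\vp'}$ containing none of them. Then
\[
\sum_{b\in B}\theta_{\vp\vp'}(b,b_2,\ldots,b_w)^2\le c_0\,e^2\Big(1+\frac{|B|\log N}{H}\Big).
\]
\end{lemm}
\begin{proof}
Write $\bb=(b,b_2,\ldots,b_w)$. By Lemma~\ref{lem:norm},
\[
\kappa eH\,\theta_{\vp\vp'}(\bb)=\sum_{\sigma,\sigma'}\langle[\sigma P_{\vp,\bb}],[\sigma'P_{\vp',\bb}]\rangle+O(e\log N),
\]
where the terms with $\sigma=\sigma'$ are omitted if $\vp=\vp'$. Fix one of the remaining pairs $(\sigma,\sigma')$, and extend both embeddings to automorphisms of $\Qbar$. By Lemma~\ref{lem:distinct}, the numbers $u=\sigma(u_\vp)$ and $u'=\sigma'(u_{\vp'})$ are distinct.

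In \S\ref{sec:pairing}, take $y_j=\sigma(\eta_{\vp(j)})/s^{1/\ell}$ for $j\in B_\vp$, with one fixed root $s^{1/\ell}$, and choose the other $y_j$ arbitrarily. Define the $y'_j$ in the same way from $\sigma'$ and $\vp'$. Then $P_\bb=\sigma P_{\vp,\bb}$ and $P'_\bb=\sigma'P_{\vp',\bb}$ for all $b\in B$, so Corollary~\ref{cor:bessel} applies. As there are at most $e^2$ pairs, the triangle inequality for the Euclidean norm on $\R^B$ gives
\[
e^2H^2\sum_{b\in B}\theta_{\vp\vp'}(\bb)^2\ll e^4(H^2+|B|H\log N)+|B|(e\log N)^2.
\]
The lemma follows, since $H\ge\log N$.
\end{proof}

\begin{prop}\label{prop:large}
If \eqref{eq:hyp} and \eqref{eq:large} hold, then
\[
|A|\ll(e\log N)^{1-\vartheta}N^{\vartheta}+e\,(N\log N)^{1/2}.
\]
\end{prop}
\begin{proof}
Put $\delta=|A|/N$ and $L=\lceil1024\,c_0re^2/\delta^2\rceil$. If $L>N$, then $|A|\ll e(rN)^{1/2}$ and we are done. We therefore assume that $L\le N$.

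Fix distinct $b_2,\ldots,b_w\in[L]$. Let $\Phi'$ be the set of $\vp\in\Phi$ for which $B_\vp$ contains all of them. For every other $b\in[L]$, let $\Phi_b$ be the set of $\vp\in\Phi'$ with $b\in B_\vp$, and put $\nu_b=|\Phi_b|$.

For $\bb=(b,b_2,\ldots,b_w)$, consider the matrix $\Theta=(\theta_{\vp\vp'}(\bb))$ indexed by $\Phi_b$. The matrix $I+\Theta$ is a multiple of a Gram matrix of vectors in $J_\bb(F)\otimes\R$, so it is symmetric of rank at most $r$. The Cauchy--Schwarz inequality for its eigenvalues gives the familiar bound (see for instance \cite{Alo})
\[
\big(\tr(I+\Theta)\big)^2\le r\tr\big((I+\Theta)^2\big)\le2r\nu_b+2r\sum_{\vp,\vp'\in\Phi_b}\theta_{\vp\vp'}(\bb)^2.
\]
We also have $\nu_b=\tr(I+\Theta)-\tr\Theta$ and $(\tr\Theta)^2\le\nu_b\sum_\vp\theta_{\vp\vp}(\bb)^2$. Hence
\[
\nu_b^2\le4r\nu_b+4r\sum_{\vp,\vp'\in\Phi_b}\big(\theta_{\vp\vp'}(\bb)^2+\theta_{\vp\vp}(\bb)^2\big).
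\]

We sum this over $b$. For each $\vp,\vp'\in\Phi'$, we apply Lemma~\ref{lem:theta} to both $(\vp,\vp')$ and $(\vp,\vp)$, with the set $B=(B_\vp\cap B_{\vp'})\setminus\{b_2,\ldots,b_w\}$. The sizes of these sets add up to $\sum_b\nu_b^2$. We obtain
\[
\sum_b\nu_b^2\le4r\sum_b\nu_b+8c_0re^2\Big(|\Phi'|^2+\frac{\log N}{H}\sum_b\nu_b^2\Big).
\]
We take $c_1$ so large that \eqref{eq:large} implies $H\ge16c_0re^2\log N$. Then
\[
\frac1L\Big(\sum_b\nu_b\Big)^2\le\sum_b\nu_b^2\le8r\sum_b\nu_b+16c_0re^2|\Phi'|^2.
\]
Consequently,
\begin{equation}\label{eq:extension}
\sum_b\nu_b\le8rL+\beta\,|\Phi'|,\qquad\text{where }\beta=4e(c_0rL)^{1/2}\ge w.
\end{equation}

We now let $(b_2,\ldots,b_w)$ vary. Write $n_\vp=|B_\vp|$ and $(n)_j=n(n-1)\cdots(n-j+1)$. The quantities $\sum_b\nu_b$ add up to $\sum_\vp(n_\vp)_w$, and the quantities $|\Phi'|$ add up to $\sum_\vp(n_\vp)_{w-1}$. So \eqref{eq:extension} yields
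\begin{equation}\label{eq:moments}
\sum_{\vp\in\Phi}(n_\vp)_{w-1}\,(n_\vp-2\beta)\le8rL^w.
\end{equation}
For given $s$ and $b$, exactly $|A|$ of the $2N$ values of $t$ satisfy $t+sb\in A$. The mean value of $n_\vp$ is therefore $\bar n=\delta L/2$, and $\bar n\ge4\beta$ by the choice of $L$.

By convexity, the mean of $(n_\vp)_{w-1}$ is at least $(\bar n-w)^{w-1}\ge(\bar n/2)^{w-1}$. The mean of $n_\vp-2\beta$ is at least $\bar n/2$. Both are non-decreasing functions of $n_\vp$, so by Chebyshev's sum inequality the left-hand side of \eqref{eq:moments} is at least $|\Phi|(\delta L/4)^w$. Since $|\Phi|=2N\lfloor N/L\rfloor\ge N^2/L$, we conclude that
\[
\delta^wN^2\ll rL\ll r^2e^2\delta^{-2}.
\]
That is, $\delta\ll(re/N)^{1-\vartheta}$.
\end{proof}

\subsection{Progressions of small height}
When \eqref{eq:large} fails, we use the large sieve \cite{Mon}. It says that a subset of $[N]$ which omits $\omega(p)$ residue classes modulo each prime $p\le Z$ has at most
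\[
(N+Z^2)\Big/\sum_{p\le Z}\frac{\omega(p)}{p-\omega(p)}
\]
elements.

\begin{prop}\label{prop:small}
Suppose that \eqref{eq:hyp} holds, and put $Z=N^{1/2}+e^2+eH$. Then $|A|\ll Z\log Z$.
\end{prop}
\begin{proof}
Let $f\in\Z[T]$ be the primitive minimal polynomial of $x$, and let $n\le\ell e$ be its degree. By Mahler's bound for the discriminant \cite{Mah}, the resultant $R\ne0$ of $f$ and $f'$ satisfies
\[
\log|R|\le n\log n+2n^2H.
\]
Call a prime $p$ good if $f$ has a simple root in $\overline{\FF}_p$, and bad otherwise.

Let $p$ be bad and let $n'$ be the degree of $f$ modulo $p$. The reductions of $f$ and $f'$ have a common factor of degree at least $n'/2$. Modulo $p$, the polynomials $Uf+Vf'$ with $\deg U<n-1$ and $\deg V<n$ are multiples of this factor and have degree at most $n+n'-2$. The Sylvester matrix, which has size $2n-1$, thus has rank at most $3n/2-1$ modulo $p$. Hence $\mathrm{ord}_p(R)\ge n/2$, and
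\[
\sum_{p\text{ bad}}\log p\le2\log n+4nH\ll Z.
\]
If $c_2$ is a sufficiently large constant, it follows that the interval $(c_2Z,2c_2Z]$ contains $\gg Z/\log Z$ good primes $p\equiv1\bmod\ell$.

Let $p$ be such a prime and let $\alpha\in\overline{\FF}_p$ be a simple root of $f$. We have $\mu_\ell\subset\Q_p$. So, by Hensel's lemma, $F(x)$ embeds into the unramified extension of $\Q_p$ with residue field $\FF_p(\alpha)$ in such a way that $x$ reduces to $\alpha$. Let $\chi_p$ be a character of $\FF_p(\alpha)^\times$ of order $\ell$, extended by zero. By \eqref{eq:hyp}, the value $\chi_p(\alpha-t)$ is the same for all $t\in A$ that do not reduce to $\alpha$. On the other hand, since $\alpha$ generates the field, \cite[Theorem~1]{Kat} gives
\[
\Big|\sum_{t\in\FF_p}\chi_p(\alpha-t)\Big|\le n\sqrt p.
\]
Hence $A$ meets at most $1+(p+n\sqrt p)/2$ residue classes modulo $p$. As $p>c_2e^2$, this is at most $3p/4$ if $c_2$ is large enough. The large sieve now gives the result.
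\end{proof}

\begin{theo}\label{thm:key}
Every set $A$ satisfying \eqref{eq:hyp} has
\[
|A|\ll(e\log N)^{1-\vartheta}N^\vartheta+(e\log N)N^{1/2}+(e\log N)^3.
\]
\end{theo}
\begin{proof}
We may assume that $e\le N$. If \eqref{eq:large} holds, we apply Proposition~\ref{prop:large}. If not, we apply Proposition~\ref{prop:small}, in which $Z\ll N^{1/2}+e^3(\log N)^2$ and $\log Z\ll\log N$.
\end{proof}

\subsection{Arbitrary number fields}
It remains to pass from $F(x)$ to an arbitrary field containing $x$.

\begin{theo}\label{thm:main}
If the prime $\ell$ divides $k$, then for all $d\ge1$ and $N\ge3$,
\[
Q_k(d,N)\ll(d\log N)^{3(1-\vartheta)}N^\vartheta.
\]
In particular, $Q_k(d,N)\ll d\,N^{2/3}\log N$ in all cases, and $Q_k(d,N)\ll(d\log N)^{6/5}N^{3/5}$ if $\ell$ is odd.
\end{theo}
\begin{proof}
Let $K$ have degree at most $d$, let $a,q\in K$ with $q\ne0$, and put $x=-a/q$. Let $A_0$ be the set of $t\in[N]$ for which $a+qt=-q(x-t)$ is a non-zero $\ell$-th power in $K$. At most one term of the progression vanishes, so it suffices to bound $|A_0|$.

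The ratios $(x-t)/(x-t')$ with $t,t'\in A_0$ generate a subgroup of $F(x)^\times/F(x)^{\times\ell}$ whose elements become $\ell$-th powers in $KF$. By Kummer theory, its order is at most $[KF:F(x)]\le d/e$. Hence $A_0$ is a union of at most $d/e$ sets $A$ satisfying \eqref{eq:hyp}.

Put $\lambda=3(1-\vartheta)\ge1$. The first two terms in Theorem~\ref{thm:key} are at most $(e\log N)^\lambda N^\vartheta$, and so is $\min(N,(e\log N)^3)$. Since $|A|\le N$, each of our sets has $O((e\log N)^\lambda N^\vartheta)$ elements. As $(d/e)\,e^\lambda\le d^\lambda$, this proves the first bound.

For $\ell=2$ we have $\vartheta=2/3$ and $\lambda=1$, and for odd $\ell$ we have $\vartheta=3/5$ and $\lambda=6/5$. In the second case, note that
\[
\min\big(N,(d\log N)^{6/5}N^{3/5}\big)\le N^{1/6}\big((d\log N)^{6/5}N^{3/5}\big)^{5/6}=d\,N^{2/3}\log N.\qedhere
\]
\end{proof}

\begin{rema}
Even the conjectural bound $O(N^{1/2})$ for squares must have a constant that grows with $d$. Let $p_1,\ldots,p_m$ be distinct primes and $K=\Q(\sqrt{p_1},\ldots,\sqrt{p_m})$. The number of $t\in[N]$ that are squares in $K$ is asymptotic to $N^{1/2}\prod_i(1+p_i^{-1/2})$ as $N\to\infty$, and this product is unbounded.
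\end{rema}

\subsection{Reducible specializations}
Quantitative forms of Hilbert's irreducibility theorem, such as those of \cite{CD,PS}, involve the height of the polynomial. In the following case, Theorem~\ref{thm:main} gives a bound that is free of the height and linear in the degree.

\begin{coro}\label{cor:hilbert}
Let $f\in\Q[X]$ be irreducible of degree $d$, and let $k\ge2$. In any set of $N\ge3$ consecutive integers, there are $O_k(d\,N^{2/3}\log N)$ values of $t$ for which $f(X^k+t)$ is reducible over $\Q$.
\end{coro}
\begin{proof}
Let $\alpha$ be a root of $f$ and put $K=\Q(\alpha)$. If $f(X^k+t)$ is reducible over $\Q$, then $X^k-(\alpha-t)$ is reducible over $K$. By Capelli's theorem, either $\alpha-t$ is an $\ell$-th power in $K$ for a prime $\ell$ dividing $k$, or $4$ divides $k$ and $t-\alpha$ is four times a fourth power, hence a square. We apply Theorem~\ref{thm:main} to each of these conditions.
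\end{proof}

\end{document}
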